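# On Hamiltonian thermostats and entropy production

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Beijeren and Dorfman showed that a Lorentz gas between two stochastic walls produces entropy although its mean rate of phase space contraction vanishes. Their walls are irreversible and impose the direction of the heat flow. We prove the same conclusion for a deterministic, time-reversible Hamiltonian system: a planar Lorentz gas whose particle collides elastically with two ideal gases. Masses, densities and temperatures are arbitrary, all recollisions are kept, and no kinetic limit is taken. The particle has a unique stationary state, and heat flows from hot to cold at a rate that is at least a fixed fraction of the rate for stochastic walls, uniformly in the scatterer array. For a periodic array with finite horizon, the current scales with the system size as Fourier's law requires.

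## I. Introduction

In a stationary state maintained by a Gaussian thermostat, the irreversible entropy production equals the mean rate of phase space contraction [1]. Thermostats acting at boundaries have been used to test how general this identity is. Chernov and Lebowitz [2] found agreement only in the limit of large systems. Klages and coworkers [3] found that the answer depends on the collision rule.

Van Beijeren and Dorfman [4] gave a simple counterexample. In the Lorentz gas between thermal walls of Lebowitz and Spohn [5], contraction at one wall is cancelled by expansion at the other, while the entropy production is positive. They also pointed out the weakness of the example. Its walls assign new speeds by an irreversible rule, so the sign of the heat current is part of the definition of the model. They sketched a mechanical replacement, an ideal gas overlapping the Lorentz gas in a narrow strip (their Figure 1), but could discuss it only under Boltzmann's Stosszahlansatz. They left as a hard problem the derivation of the Second Law, with Hamiltonian thermostats, from the absence of initial correlations alone.

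The rigorous results we know of do not cover this situation. Lorentz gases have been treated with reservoirs that inject particles [6,7], and billiards with stochastic heat baths [8], recently including Fourier's law in a rare-collision limit [9]. Eckmann, Pillet and Rey-Bellet [10] proved positive entropy production for oscillator chains coupled to wave fields, with a coupling that reduces to a Markovian Langevin equation. Closest to our model are the works of Goldstein, Lebowitz and Ravishankar [11] and of Erdős and Tuyen [12], who proved approach to equilibrium for confined particles in an ideal gas at a single temperature. Farmer, Goldstein and Speer [13] constructed heat-conducting states of a one-dimensional ideal gas with a barrier.

Here we treat a thermostat of the type proposed in [4], at two arbitrary temperatures. We make three choices in its design: the strip is narrow compared with the thermostat particles, their wall has a repulsive shoulder of arbitrarily small strength, and a layer of fixed thickness next to each strip is free of scatterers. The main step is a pointwise bound on the stationary density. This bound prevents the particle from accumulating on slow or nearly trapped orbits, which would make the current vanish.

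## II. The Lorentz gas and its thermostats

The Lorentz particle is a point of mass $M$ in the slab $0\le x\le L$, $y\in\mathbb R$. It has phase point $\Gamma=(Q,V)$, speed $s=|V|$ and energy $E=Ms^2/2$. It is reflected specularly by the two walls and by fixed scatterers lying in $\ell+G\le x\le L-\ell-G$. The array has period 1 in $y$, and has piecewise smooth boundaries for which the billiard flow is defined almost everywhere. Otherwise it is arbitrary: it may, for instance, be any realization of randomly placed disks or polygons. We record the particle's $y$ modulo 1.

The left thermostat is an ideal gas of disks of radius $r$ and mass $m$, filling a half-plane. A disk is *in the zone* when its rightmost point has $x\ge0$. There it feels a constant force $-Fe_x$, and its rightmost point is reflected by a hard wall at $x=\ell$. Its energy is $e=m|v|^2/2+U$, with $0\le U\le F\ell$. An undisturbed disk is in the zone during at most one time interval, of length at most
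$$t_0=(8m\ell/F)^{1/2}.$$

The disks ignore each other and the walls of the Lorentz gas. The particle ignores the force and the wall of the disks. In the *strip* $0\le x\le\ell$, particle and disks collide elastically. The right thermostat is the mirror image of the left one.

We set $k_B=1$ and $\beta_i=1/T_i$. Initially the two gases are independent Poisson systems with intensities
$$d\mu=\rho_i\,\frac{\beta_i m}{2\pi}\,e^{-\beta_i e}\,dq\,dv,\qquad i=1\text{ (left)},\ 2\text{ (right)}.$$
There is no randomness in the equations of motion. The particle and any finite set of disks form a reversible Hamiltonian system, so **the phase space contraction vanishes identically**.

The particle's path alternates between *visits* to a strip and *flights* through $\ell<x<L-\ell$. By Poincaré recurrence almost every flight ends. Flights carry the flux measure
$$d\alpha=|V_x|\,dy\,dV=s^2ds\,d\alpha_0,\qquad d\alpha_0=\sin\psi\,d\psi\,dy,$$
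where $\psi$ is the angle with the wall. This measure is the same at both ends of a flight and is invariant under time reversal, which we denote by a hat. The shape of a flight and its length $\Lambda$ do not depend on $s$. Put
$$\gamma=\alpha_0(\text{flights from left to right})\le2,\qquad \mathcal V=\int\Lambda\,d\alpha_0 .$$
Thus $\gamma$ measures the transmission, and $\mathcal V$ is the accessible phase volume at unit speed, with $8G\le\mathcal V\le2\pi L$. The particle starts on a flight, independently of the gases, with any absolutely continuous distribution.

For comparison, place the walls of [4], with speeds $v_1,v_2$, at $x=\ell$ and $x=L-\ell$. They give the current $(T_1-T_2)\gamma/(\mathcal V_1/v_1+\mathcal V_2/v_2)$, where $\mathcal V_i$ is the part of $\mathcal V$ due to flights from side $i$. This is of order $\gamma/\mathcal V$.

## III. Entropy production and dynamical properties

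**Theorem.** *Fix $T_1>T_2>0$, positive $M,m,r,F,\rho_1,\rho_2$, and $0<\ell\le r/4$. There are $G_0$ and $c>0$, depending only on these parameters, such that the following holds for every array with $G\ge G_0$ and $\gamma>0$.*

*(i) The motion is almost surely defined for all times. The time average of any bounded function of $\Gamma$ converges almost surely to its mean under a probability density that does not depend on the initial distribution. This density is bounded by a multiple of $e^{-E/2T_1}$.*

*(ii) The energy lost per unit time by the hot gas, and that gained by the cold gas, converge almost surely to the same constant $j$, and*
$$j\ge c\,\frac{\gamma}{\mathcal V},\qquad \sigma=j\Big(\frac1{T_2}-\frac1{T_1}\Big)>0. \tag{1}$$

*(iii) Fix $G$, and let the array be a slice of integer width cut from a $\mathbb Z^2$-periodic array of disjoint disks with finite horizon. Then $L^2j$ stays between two positive constants as $L\to\infty$.*

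The density of our one particle and the temperature gradient are both of order $1/L$, so (iii) is the scaling of Fourier's law.

Below, $c$ and $C$ denote positive constants that depend on the fixed parameters but not on $G$, $L$ or the array. We write formulas for the left strip.

### A. Collisions and time reversal

At a collision let $n=(Q-q)/r$ and $w=(v-V)\cdot n>0$. With $\kappa=2m/(M+m)$,
$$V'=V+\kappa wn,\qquad v'=v-(2-\kappa)wn. \tag{2}$$
The normal lies in the arc $N(Q)=\{n:n_x\ge1-(\ell-Q_x)/r\}$. Hence $n_x\ge3/4$, and any two possible normals have positive inner product. In particular $V_x$ never decreases during a visit, and the component $v_x$ of a disk never increases.

**Lemma 1.** *No disk is hit twice in one visit. A freely moving disk that meets the particle with $w>0$ has not touched it earlier in that visit.*

*Proof.* Fix the normal $n$ of the contact. Every impulse on the particle has a positive component along $n$, and every force or impulse on the disk has a negative one. So $(Q-q)\cdot n$ is a convex function of time throughout the visit. It equals $r$ at the contact, with slope $-w$ just before it and, after a collision, slope $w$. It therefore exceeds $r$ at the other times in question. ∎

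Identify each disk with the world line it would follow if never hit. The intensity $\mu$ of these lines is invariant under time shifts and time reversal. Let $\mathcal T_t$ be the set of lines that touch or cover the particle during $[0,t]$. Given the past, the lines outside $\mathcal T_t$ are still Poisson. New disks are therefore hit at the rate
$$r\rho_i\frac{\beta_i m}{2\pi}\,e^{-\beta_ie}\,w\,dn\,dv,\qquad n\in N(Q),\ w>0, \tag{3}$$
restricted to lines that have not touched the path before. The integrated rate is $\mu_t=\mu(\mathcal T_t\setminus\mathcal T_0)$.

Call the gas *fresh* at time $t$ if no earlier visit ended after $t-t_0$. By Lemma 1 the restriction is then void and recollisions are impossible. The rest of the visit is a Markov jump process, whose total rate satisfies
$$\lambda\le C(1+s),\qquad \lambda\ge c|N(Q)|\quad\text{if }|V_x|\le1. \tag{4}$$
The second bound holds because $V\cdot n\le1$ on half of $N(Q)$. Since $dV'=\kappa^2w\,dw\,dn$, the jump rate has a density in $V'$, which is continuous and positive inside the cone $V+\mathbb R_+N(Q)$.

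Let $\delta>0$ be the smaller, over the two gases, of the mean number of disks covering a given point of the Lorentz wall. Each reflection at that wall puts a set of measure at least $\delta$ into $\mathcal T_t$. For reflections more than $t_0$ apart these sets are disjoint.

The motion is constructed by adding one new disk at a time. Let $H_t$ be the number of disks hit, plus the total energy of these disks and the particle. By (3) its mean rate of increase is at most $C(1+s)\le C(1+H_t)$, so Gronwall's inequality keeps it finite. Bounded speeds allow only finitely many visits in finite time, and Lemma 1 then allows only finitely many collisions. Singular collisions form Liouville null sets. Thus the motion exists almost surely.

Let $P_\Gamma$ be the law of the motion from $\Gamma$, with Poisson gases conditioned not to cover $Q$, and let $\mathbb E_\Gamma$ be its expectation. The conditioning event has probability $p(\Gamma)\le1$, with equality outside the strips. A *history* $\omega$ consists of the paths of the particle and of the disks it hits. By the Poisson tube formula, familiar from Gallavotti's work [14],
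$$p(\Gamma)P_\Gamma(d\omega)=e^{-\mu(\mathcal T_t)}\prod_{\text{disks hit}}d\mu .$$
Time reversal preserves $\mu(\mathcal T_t)$ and exchanges the initial and final energies of the disks. Liouville's theorem therefore gives, for a history from $\Gamma$ to $\Gamma'$,
$$p(\Gamma)\,d\Gamma\,P_\Gamma(d\omega)=e^{S(\omega)}\,p(\Gamma')\,d\Gamma'\,P_{\hat\Gamma'}(d\hat\omega),\qquad S=-\sum\beta_ih. \tag{5}$$
Here $h$ is the energy lost by a disk, $i$ labels its gas, and the sum runs over the disks hit. Since $d\Gamma=d\alpha\,dt$, the same identity holds for histories that begin or end at the edge of a strip, with $d\alpha$ at that end.

### B. Loss of memory

Let $s^+$ be the smallest power of two that is at least $s$. Call a flight *long* if $\Lambda>t_0s^+$, and *short* otherwise. A long flight lasts more than $t_0$. A short one lasts less than $2t_0$, so at both of its ends
$$|V_x|\ge V_0:=G/2t_0 .$$

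During a long flight, all disks hit so far and all lines in $\mathcal T_t$ leave the zones for good. The successive long flights $z,z_1,\dots$ therefore form a Markov chain. We call the history between two of them an *episode*, and write $P_z$ for its law.

Recollisions do occur within an episode, and we must bound their effect. Put $\theta=\beta_1/2$ and $a_i=\beta_i-\theta\ge\theta$. Define
$$A=\sum a_ih,\qquad A^*=\sum\max(a_ih,\theta h),\qquad W=\sum w,$$
where the last sum runs over all collisions. Energy conservation gives
$$A^*\ge A,\qquad A^*\ge-\theta E(0). \tag{6}$$

**Lemma 2.** *The following holds for all sufficiently large $G$.*

*(a) Start at almost any point of a strip, of its edge, or of a short flight. The time $\mathsf T$ at which the first long flight begins is almost surely finite, and at that time $\mathbb E_\Gamma e^{A^*+W/2}\le C$.*

*(b) Episodes containing both a collision and a short flight contribute at most $CG^{-1/2}$ to this expectation.*

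*(c) For the remainder of one visit with fresh gas, from any state with $V_x\ne0$,*
$$\mathbb E_\Gamma\Big[e^{A^*+W}\prod_{\rm collisions}\big(1+|V_x'|^{-1/2}\big)\Big]\le C.$$

*Proof.* We first charge the whole future of a disk to its first collision. Let $v,e,w$ refer to that collision. Let $\tilde v,\tilde e$ be the disk's velocity and energy at a later time, and let $u\ge w$ be the sum of its values of $w$ so far. Since $v_x$ never increases, (2) gives $cu\le|v|+|\tilde v|$, and hence $e+\tilde e\ge cu^2$. Therefore
$$\max(a_ih,\theta h)+u\le a_ie-\theta\tilde e+u\le(\beta_i-\theta/2)e-cw^2+C=:\log b .$$
So $e^{A^*+W}\le\prod b$, with one factor for each new disk. Multiplying (3) by $b$ and integrating over the tangential component of $v$ gives at most
$$Cw\,e^{-cw^2-c(V\cdot n)^2}\,dn\,dw. \tag{7}$$
The integral of (7) is at most $C\min\{|N(Q)|,(1+s)^{-1}\}$.

Now put $b^\sharp=b\,(1+|V_x'|^{-1/2})\chi$, where
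$$\chi=\begin{cases}(1+s)^{1/2},&|V_x|>\eta_0,\\ 1,&|V_x|\le\eta_0,\ V_x'\le\eta_0,\\ 1/B,&|V_x|\le\eta_0,\ V_x'>\eta_0.\end{cases}$$
Let $\lambda^\sharp$ be the integral of $b^\sharp$ against the unrestricted rate (3). For fixed $n$, $V_x'$ is linear in $w$ with slope at least $3\kappa/4$. So (7) gives
$$\lambda^\sharp\le C(1+s)^{-1/2}\quad(|V_x|>\eta_0),\qquad \lambda^\sharp\le C(\eta_0^{1/2}+B^{-1})|N(Q)|\quad(|V_x|\le\eta_0).$$
By (4) we can fix $\eta_0<1$ and $B>1$ so that $\lambda^\sharp\le\lambda/2$ in the second case.

The true collision rate is at most (3). Hence
$$Z_t=\Big(\prod b^\sharp\Big)\exp\Big(\mu_t-\int_0^t\lambda^\sharp\Big)$$
is a nonnegative supermartingale with $Z_0=1$. Let $k$ count the factors $1/B$, and let $\Pi\ge1$ be the product of the other factors that distinguish $b^\sharp$ from $b$. Then
$$e^{A^*+W}\,\Pi\le Z_t\,e^{\Phi-\mu_t/2},\qquad \Phi=\int_0^t\lambda^\sharp-\frac{\mu_t}2+k\log B. \tag{8}$$

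Each visit, complete or not, adds at most a constant $K$ to $\Phi$. Indeed, $V_x$ is monotone, so the factor $1/B$ occurs at most once, and the time spent with $|V_x|>\eta_0$ is at most $2\ell/\eta_0$. Moreover the gas is fresh after time $t_0$, and from then on the period with $|V_x|\le\eta_0$ adds nothing positive.

Call a complete visit next to a short flight *hard* if $\kappa\sum w\ge V_0/2$ in it, and *fast* otherwise. There are at most $2\kappa W/V_0$ hard visits. A fast visit has $|V_x|>V_0/2$ throughout, reaches the wall, and lasts at most $4\ell/V_0\le t_0$. It adds to $\Phi$ at most $CV_0^{-1/2}$ times its duration.

Divide time into intervals of length $t_0$, and let $J$ be the number that contain a wall reflection. Using alternate intervals gives $J\le2\mu(\mathcal T_t)/\delta\le C(1+\mu_t)$. The fast visits last at most $3t_0J$ in total. Before time $\mathsf T$, every visit other than the first and the current one is hard or fast. For large $V_0$ we obtain $\Phi\le C+(W+\mu_t)/4$, so that
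$$e^{A^*+3W/4+\mu_t/4}\,\Pi\le CZ_t,\qquad t\le\mathsf T. \tag{9}$$

Almost surely $Z_t$ is bounded. By (6) and (9), so are $W$ and $\mu_t$ up to time $\mathsf T$. The speed is then bounded, and the numbers of visits and of collisions are finite. A last visit of infinite length would end with $V_x=0$, which has probability zero. Hence $\mathsf T<\infty$, and optional stopping in (9) proves (a). The same argument for one visit, with (8) and $\Phi\le K$, proves (c).

In case (b) every visit is hard or fast. If one is hard, then $W\ge V_0/2\kappa$. Otherwise the first collision occurs in a fast visit, and $\Pi\ge(V_0/2)^{1/2}$. Either way (9) gives (b). ∎

### C. Smoothing by collisions

Let $\nu=e^{-\theta E}\alpha$. Norms refer to this finite measure on the long flights. Suppose $z$ has distribution $g(\hat z)\,d\nu$. By (5) and energy conservation, $z_1$ has distribution $(\mathcal Lg)(\hat z_1)\,d\nu$, where
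$$\mathcal Lg(z)=\mathbb E_z\big[e^Ag(z_1)\big].$$
The positive operator $\mathcal L$ preserves integrals, and Lemma 2 bounds it on $L^\infty$.

Write $\mathcal L=\mathcal N+\mathcal C+\mathcal E$. Here $\mathcal N$ comes from episodes without collisions, $\mathcal C$ from episodes consisting of one visit with at least one collision, and $\mathcal E$ from the rest. Then
$$\|\mathcal E\|_\infty\le CG^{-1/2},\qquad \mathcal Ng\le e^{-\delta}\,g\circ\Psi\quad(g\ge0), \tag{10}$$
where $\Psi$ is the collisionless first return map to the long flights. It preserves $\nu$ and the speed. Within each dyadic range of speeds, it acts on shapes as one fixed map that preserves $\alpha_0$.

**Lemma 3.** *For every $\epsilon>0$ there is $C_\epsilon$ such that, for all $k,l\ge0$,*
$$\|\mathcal C\mathcal N^l\mathcal C\mathcal N^k\mathcal Cg\|_\infty\le\epsilon\|g\|_\infty+C_\epsilon\|g\|_1 .$$

*Proof.* Take $g\ge0$, and set it equal to zero on short flights. For $\Gamma$ in a strip with fresh gas, let $\mathcal Rg(\Gamma)=\mathbb E_\Gamma[e^Ag(z')]$, where $z'$ is the flight that follows the visit. Let $\mathcal Cg(\Gamma)$ be the part with at least one collision. Lemma 2(c) and (5) give
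$$\mathcal Rg\le C\|g\|_\infty,\qquad\int_{\text{all entry states}}\mathcal Rg\,d\nu\le\|g\|_1 .$$
We call $\mathbb E_\Gamma[e^A;\,\cdot\,]$ the *weight* of an event. Lemma 2(c) also gives
$$\text{weight}\{W>R,\text{ or some collision has }|V_x'|<\xi\}\le C(e^{-R}+\xi^{1/2}). \tag{11}$$

*Step 1: states with $|V_x|\ge\xi$.* We claim that for such states
$$\mathcal Cg(\Gamma)\le\epsilon\|g\|_\infty+C_{\xi,\epsilon}\|g\|_1. \tag{12}$$
The first collision occurs within time $2\ell/\xi$, on one of at most two straight segments. By (7) its weight is at most $C/[\xi(1+s)]$, which settles large $s$. For bounded $s$, (7) gives
$$\mathcal Cg(\Gamma)\le C\int dt\int dV'\,e^{-c|V'-V|^2}\,\mathcal Rg(Q_t,V').$$
For small $\zeta$, the region where $|V'|>1/\zeta$, $|V_x'|<\zeta$ or $|V\times V'|<\zeta$ contributes at most $\epsilon\|g\|_\infty$.

Outside this region, follow $(Q_t,V')$ backward without collisions to an entry state $\Gamma'$. A particle starting at $\Gamma'$ reaches $(Q_t,V')$ undisturbed with probability bounded below. So $\mathcal Rg(Q_t,V')\le C_\zeta\mathcal Rg(\Gamma')$.

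At fixed $V'$ the ordinate of $\Gamma'$ satisfies $dy/dt=V_y-V_y'V_x/V_x'$. Hence
$$d\alpha(\Gamma')=|V\times V'|\,dt\,dV'.$$
The map $(t,V')\mapsto\Gamma'$ has bounded multiplicity modulo 1, and the energies are bounded. The remaining integral is thus at most a constant times $\int\mathcal Rg\,d\nu$, which proves (12).

*Step 2: grazing entries.* Let $D_\eta$ be the set of long flights that end with $|V_x|<\eta$, and put $D=\Psi^{-k}D_\eta$. Then $\nu(D)\le C\eta^2$. We claim that for each $u>0$,
$$\sup_{s\ge u}\mathcal C1_D\to0\qquad(\eta\to0), \tag{13}$$
uniformly in $k$ and in the array.

Fix $R$ and $\xi\le\min(u,1)/10$. Entries with $|V_x|\ge\xi/2$ are covered by (12). For the others, at the cost (11), we may assume that the first collision has $w\le R$ and $V_x'\ge\xi$. By (4) and (7) the total weight of the first collision is at most $C$. Visits with a second collision are therefore covered by (12), applied just after the first.

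It remains to treat exactly one collision. In the rest of this step constants may depend on $u,\xi,R$. On either straight segment $|V\times n|\ge s/2$, so the exit speed $s'$ lies in $[s/2,\,s+\kappa R]$. Also $V_x'\le2\kappa w$. The exit coordinates therefore satisfy
$$\Big|\frac{\partial y}{\partial t}\Big|=\frac{\kappa w|V\times n|}{V_x'}\ge\frac u4,\qquad \Big|\frac{\partial\psi}{\partial w}\Big|=\frac{\kappa|V\times n|}{s'^2}\ge\frac cs,\qquad\sin\psi\ge\frac cs .$$
The angle $\psi$ does not depend on $t$.

The weight is at most $Cf_n(t)\,dt\,dw\,dn$, where $f_n(t)=1_{n\in N(Q_t)}\exp(-\int_0^t\lambda)$. By (4), $\iint f_n\,dt\,dn\le C$. On each segment $f_n$ is supported on an interval, on which it is nonincreasing and at most 1. Its image in $y$ modulo 1 therefore has density at most $\int f_n\,dt+4/u$. Changing variables from $w$ to $\psi$ and integrating over $n$, we find that the weight of any set of exit shapes is at most $Cs^2$ times its $\alpha_0$-measure.

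The possible exit speeds meet a bounded number of dyadic ranges. In each of them, the relevant shapes in $D$ are sent by $\Psi^k$ to shapes that end with $\sin\psi<2\eta/s$. They have $\alpha_0$-measure at most $C\eta^2/s^2$, and hence weight at most $C\eta^2$. Letting first $\eta\to0$, and then $\xi\to0$ and $R\to\infty$, proves (13).

*Step 3.* By (12),
$$\mathcal Cg\le C\|g\|_\infty1_{D_\eta}+\epsilon\|g\|_\infty+C_{\eta,\epsilon}\|g\|_1 .$$
By (10) and (13), $\mathcal C\mathcal N^k1_{D_\eta}\le C1_{s<u}+o(1)$ as $\eta\to0$. The operator $\mathcal N^l$ does not change speeds, and (11) gives $\mathcal C1_{s<u}\le Cu^{1/2}$. Choosing first $u$ and then $\eta$ small proves the lemma. ∎

Now expand $(\mathcal N+\mathcal C)^k$ into words. Those with at most two factors $\mathcal C$ have total norm at most $Ck^2e^{-\delta k}$. Fix $k$ so that this is below $1/8$. Each of the finitely many other words contains a block covered by Lemma 3, and all factors are bounded on $L^\infty$ and are contractions on $L^1$. Finally, (10) makes $\mathcal L^k-(\mathcal N+\mathcal C)^k$ small for large $G$. We obtain an inequality of Lasota–Yorke type [15]:
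$$\|\mathcal L^kg\|_\infty\le\tfrac12\|g\|_\infty+C\|g\|_1 .$$

The iterates of a constant are thus uniformly bounded. A weak limit point of their Cesàro means, normalized in $L^1$, is a fixed point $g\ge0$, and the inequality gives $\|g\|_\infty\le C$. So the chain has a stationary probability $f\,d\alpha$ with
$$f(z)=g(\hat z)\,e^{-\theta E}\le Ce^{-\theta E}. \tag{14}$$

### D. The stationary state

Let $\nu_i=e^{-\beta_iE}\alpha$. For one visit to strip $i$ with fresh gas, (5) shows that $\nu_i(dz)P_z(dz')$ is symmetric under time reversal and has second marginal $\nu_i$. For a function $\varphi$ on long flights, define
$$\mathcal D_i(\varphi)=\int\big(\varphi(z)-\varphi(z')\big)^2\,\nu_i(dz)P_z(dz'),$$
where the integral runs over such visits with both $z$ and $z'$ long.

**Lemma 4.** *(a) If $\mathcal D_i(\varphi)=0$, then $\varphi$ equals one constant on almost all long flights that enter strip $i$, and on almost all flights that leave it with $|V_x|<V_0$.*

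*(b) Given $R$, the following holds for large $G$. For every $\varphi$ that is bounded at bounded speeds, there is a number $c_i$ with*
$$\int(\varphi-c_i)^2\,d\alpha\le C_R\,\mathcal D_i(\varphi),$$
*where the integral runs over the flights with $s<R$ that enter or leave strip $i$.*

*Proof.* Any exit state with $V_x<V_0$ can be reached from an entry with $|V_x|<V_0$ by one weak collision on the outgoing segment, with $n$ interior to $N(Q)$ and $V\times V'\ne0$. By the Jacobian in Step 1, the joint measure of entry and exit has a density bounded below on a product neighborhood of this pair. So on a neighborhood of the exit state, the variance of $\varphi$ is at most a constant times $\mathcal D_i(\varphi)$.

The exit states with $0<V_x<V_0$ form a connected set. Every entry leads into this set with positive probability, through one collision with $n$ near $e_x$. This proves (a).

For (b), let $O$ be the compact set of exits with $V_x\ge\xi$ and $s\le R'$. A visit contains a collision with probability at least $1-e^{-\delta}$. By Lemma 2(c) and (6), we can choose $\xi<R<R'$ so that every entry with $s<R$ leads into $O$ with probability at least $(1-e^{-\delta})/2$.

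Chaining finitely many of the neighborhoods above gives $\int_O(\varphi-c_i)^2d\alpha\le C_R\mathcal D_i(\varphi)$, once $V_0$ is large. Since the second marginal is $\nu_i$, it follows that
$$\int_{\text{entries},\,s<R}(\varphi-c_i)^2d\nu_i\le C\mathcal D_i(\varphi)+C\int_O(\varphi-c_i)^2d\nu_i\le C_R\mathcal D_i(\varphi).$$
Time reversal gives the same bound for the exits with $s<R$, with some constant $c_i'$. Comparing the two bounds on $O\cap\{s<R\}$ gives $(c_i-c_i')^2\le C_R\mathcal D_i(\varphi)$. ∎

Consider a set of long flights that the chain cannot leave. The null sets of finite histories do not depend on the temperatures. If $T_2$ is replaced by $T_1$, Lemma 2 still holds, and by (5) the chain preserves the finite measure $\nu_1$. Hence the complement of the set cannot be left either, and its indicator satisfies $\mathcal D_1=\mathcal D_2=0$.

By Lemma 4(a) the indicator is constant on each side. The two constants agree because $\gamma>0$. So the set is trivial. In particular $f>0$ almost everywhere, and the stationary chain is ergodic.

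Let $\varrho(\Gamma)\,d\Gamma$ be the mean time spent in $d\Gamma$ during one stationary long flight and the episode that follows it. On long flights $\varrho=f$. Elsewhere (5), Lemma 2(a) and (14) give
$$\varrho(\Gamma)=p(\Gamma)\,e^{-\theta E}\,\mathbb E_{\hat\Gamma}\big[e^Ag(z_1)\big]\le Ce^{-\theta E}. \tag{15}$$
The mean duration of a step of the chain is therefore finite:
$$\bar t=\int\varrho\,d\Gamma\le C(\mathcal V+\ell)\le C\mathcal V. \tag{16}$$
For our initial conditions the first long flight has an absolutely continuous distribution. The ergodic theorem now proves (i), with density $\varrho/\bar t$.

### E. The entropy production

The absolute values of the energy transfers in an episode add up to at most $M\kappa W(s+\kappa W)$. Lemma 2(a) and (6) give $\mathbb E_zW^2\le C(1+E)^2$, so by (14) this sum is integrable. Let $\bar h$ be the mean energy lost by the hot gas in an episode. By stationarity the cold gas gains the same amount. The ergodic theorem gives the almost sure limit $j=\bar h/\bar t$.

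We now use the standard interpretation of entropy production as a relative entropy between forward and reversed histories [16]. Consider the two probability measures
$$d\mathbb P=f(z)\,\alpha(dz)\,P_z(d\omega),\qquad d\mathbb Q=f(z_1)\,\alpha(dz_1)\,P_{\hat z_1}(d\hat\omega).$$
By (5), $\log(d\mathbb P/d\mathbb Q)=S+\log f(z)-\log f(z_1)$. By (14), $\log f$ is integrable under $f\,d\alpha$, so the last two terms cancel on average. Relative entropy dominates the squared Hellinger distance. Keeping only episodes with a single visit, we find
$$(\beta_2-\beta_1)\bar h=\int\log\frac{d\mathbb P}{d\mathbb Q}\,d\mathbb P\ge\int\big(\sqrt{d\mathbb P}-\sqrt{d\mathbb Q}\big)^2\ge\mathcal D_1(\varphi_1)+\mathcal D_2(\varphi_2), \tag{17}$$
where $\varphi_i=(fe^{\beta_iE})^{1/2}$.

By (14) we can choose $R$, independently of $G$, so that the flights with $s<R$ have stationary probability at least $1/2$. We then fix $G_0$ so that Lemma 4(b) applies. It approximates $\sqrt f$ by $c_ie^{-\beta_iE/2}$ on side $i$, with squared error at most $C\bar h$. A flight from left to right belongs to both sides, so
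$$\gamma\int_0^R\big(c_1e^{-\beta_1E/2}-c_2e^{-\beta_2E/2}\big)^2s^2\,ds\le C\bar h .$$
Since $\beta_1\ne\beta_2$, the two exponentials are linearly independent. Hence $\gamma(c_1^2+c_2^2)\le C\bar h$.

On the other hand, the choice of $R$ gives $\tfrac12\le C(c_1^2+c_2^2+\bar h)$. Multiplying by $\gamma\le2$, we conclude that
$$\bar h\ge c\gamma. \tag{18}$$
Together with (16) this proves (ii).

### F. Dependence on the system size

The density $\varrho$ is constant along flights, and $\varrho\,d\alpha$ is the mean number of flights per step of the chain. Energy balance therefore gives
$$c\gamma\le\bar h\le\int_{\text{left to right}}E\varrho\,d\alpha\le C\gamma .$$
By (15) there are constants $R'$ and $p_0>0$ with the following property. The speeds above $R'$, together with any set of shapes of measure at most $p_0\gamma$, contribute at most half of the lower bound $c\gamma$ to this integral.

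Suppose that the crossing shapes with $\Lambda<\Lambda_*$ have measure at most $p_0\gamma$. The remaining flights then give $\bar t\ge c\gamma\Lambda_*$, and so
$$j\le C/\Lambda_* . \tag{19}$$

Now take the periodic array of (iii), and let $L'$ be the width of the slice. Constants may from here on depend on this array. Let $X_t$ be the horizontal displacement at unit speed in the infinite array, started from the Liouville measure of one cell. We use two known facts:

- $X_t/\sqrt t$ converges to a nondegenerate Gaussian [17].
- $\langle X_t^4\rangle\le Ct^2$ [18].

By Serfling's maximal inequality [19], the range $\Delta_t$ of $X$ over $[0,t]$ also satisfies $\langle\Delta_t^4\rangle\le Ct^2$.

Count the left-to-right crossings of all the slices $k\le x\le k+L'$, $k\in\mathbb Z$. By translation invariance, crossings whose shapes lie in a given set begin at a rate proportional to the $\alpha_0$-measure of that set. With probability bounded below, $X_{L'^2}\ge2L'+1$, and then at least $L'$ slices have been crossed. Hence $\gamma\ge c/L'$, and (1) gives $j\ge c/L^2$.

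For each slice, at most two crossings with duration in $(t/2,t]$ begin during $[0,t]$. The number of slices crossed by time $2t$ is at most $\Delta_{2t}1_{\Delta_{2t}\ge L'}\le\Delta_{2t}^4/L'^3$. These crossings therefore have measure at most $Ct/L'^3$. Summing over dyadic $t$, those shorter than $\epsilon L'^2$ have measure at most $C\epsilon/L'$. For small $\epsilon$ this is below $p_0\gamma$. So (19) gives $j\le C/L^2$, which completes the proof of the theorem. ∎

## IV. Discussion

The separation between entropy production and phase space contraction found in [4] does not depend on an irreversible boundary rule. In the present system phase space volume is conserved at every instant, and individual collisions can carry energy either way. The only input that distinguishes the two directions of time is the independence of the initial state. The Stosszahlansatz holds exactly when the gas is fresh, by Lemma 1, and its failure after quick returns is controlled by Lemma 2. For the Lorentz particle, the bound (15) also confirms the expectation in [4] that a physical thermostat does not make the phase space density grow without limit.

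The proof has definite limits. It uses two dimensions, where one collision can randomize all three coordinates of a flight. It uses the narrow strip to exclude recollisions within a visit, and the shoulder and the empty layer to make those between visits rare. It does not cover a bare hard wall, $F=0$, where slow disks retain memory for arbitrarily long times. The reservoirs are infinite, so their temperatures do not change. Finally, (iii) gives the order of the stationary current but not the existence of a limiting conductivity.
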